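# Higher order very ampleness for Theta on the compactified Jacobian

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

On the Jacobian of a smooth complex curve, $2\Theta$ embeds the Kummer variety and $3\Theta$ is very ample. The latter is Lefschetz's theorem [11, Section 17]. Bauer and Szemberg [3] extended it by showing that $(p+2)\Theta$ is $p$-jet ample, and in particular $p$-very ample. See [12] and [2] for refinements on abelian varieties.

Let now $X$ be any complete, integral curve of arithmetic genus $g>0$ over an algebraically closed field $k$. Its compactified Jacobian $\bar J_0$ is the projective moduli scheme of torsion-free, rank 1 sheaves of Euler characteristic $0$ [7], [1]. It carries an ample Theta line bundle $\mathcal L$, constructed by Soucaris [13] and Esteves. Esteves proved that $\mathcal L^{\otimes n}$ is very ample for $n\ge\max(e_X,2)+1$, where $e_X$ is the largest dimension of a fiber of such a sheaf [8, Thm. 7]. This is the best published bound known to us. Taking products of sections gives $p$-jet ampleness for $n\ge p(\max(e_X,2)+1)$ when $p\ge1$.

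In this article we determine the exact order of very ampleness of every power of $\mathcal L$, for every singular curve and in every characteristic. It depends only on the geometric genus $\gamma$. For $X$ singular and $n\ge1$, we show in Theorem 9 that
$$
\mathcal L^{\otimes n}\text{ is }p\text{-very ample}\iff p\le\min\bigl(n,\ \max(\gamma,1)(n-2)\bigr).
$$
We also show in Theorem 8 that, for $p\ge1$, the sheaf $\mathcal L^{\otimes n}$ is $p$-jet ample if
$$
n\ge 2p+1\quad(\gamma=0),\qquad n\ge p+2\quad(\gamma=1),\qquad n\ge\max(p+1,3)\quad(\gamma\ge2).
$$
The first two conditions are necessary for every curve. The third is optimal for each $\gamma$ and $p$ (Example 11). Thus the Bauer–Szemberg bound extends to exactly the non-rational curves. Finally, we treat the exponent $2$. If $\gamma\geq1$ and $\operatorname{char}k\ne2$, then $\mathcal L^{\otimes2}$ descends to a very ample sheaf on the quotient of $\bar J_0$ by duality (Theorem 12). This can fail for rational curves, even plane ones (Example 13).

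Our main tools are cross ratios of theta sections and Fay's trisecant identity [9], in its familiar form as a Plücker relation. The growth argument of Proposition 3 is modeled on linear versions of Kneser's addition theorem [10]. The use of products of translated sections goes back to Lefschetz, and appears in [3], [8] and [12].

*Notation.* Points are closed, and "general" means "in a suitable dense open subset". We write $\nu\colon\tilde X\to X$ for the normalization, $X^\circ$ for the regular locus, and $m_\xi$ for the ideal sheaf of a point $\xi$.

An invertible sheaf $N$ *separates* a finite subscheme $Z$ if $H^0(N)\to H^0(N|_Z)$ is surjective. For $p\geq 0$, it is *$p$-very ample* if it separates every $Z$ of length at most $p+1$. It is *$p$-jet ample* if it separates the subscheme with ideal $m_{\xi_1}\cdots m_{\xi_{p+1}}$ for all points $\xi_i$, repetitions allowed. The second property implies the first. For $p=1$ both mean very ample.

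## 2 The compactified Jacobian

**Lemma 1** (cf. [4, Lemma 3.1]). *Let $\mu\colon Y\to X$ be a birational morphism of complete, integral curves. Then $\mu_*\colon\bar J_0(Y)\to\bar J_0$ is a closed embedding, and $\mathcal L$ restricts to the Theta line bundle of $Y$.*

*Proof.* A flat family of torsion-free sheaves over an Artinian ring embeds in its generic stalk. Hence an $\mathcal O_X$-linear isomorphism between two such families on $Y$ is $\mathcal O_Y$-linear. So the proper morphism $\mu_*$ is injective on points and tangent vectors. The last assertion holds because $\mu_*$ preserves cohomology. ∎

If a nonzero effective divisor $B\subset\tilde X$ lies in a scheme-theoretic fiber of $\nu$, then $\nu$ factors through the curve $X_B$ obtained by pinching $B$ to a point. Its arithmetic genus is $\gamma+\deg B-1$. If $X$ is singular, there is such a $B$ of degree $2$.

Let $J$ be the Jacobian of $X$, a smooth, connected group of dimension $g$, written additively. Let $L_a$ be the invertible sheaf of degree $0$ represented by $a\in J$. We identify divisors of degree $0$ on $X^\circ$ with their classes in $J$.

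Let $\mathcal I$ be a universal sheaf on $X\times\bar J_0$. The inverse determinant of cohomology $\mathcal L_a$ of $\mathcal I\otimes L_a$ has a canonical section $\theta_a$, which vanishes at $[I]$ if and only if $h^0(I\otimes L_a)>0$. We have $\mathcal L_0=\mathcal L$. The construction commutes with base change, so the $\theta_a$ are the restrictions of one section $\vartheta$ of an invertible sheaf on $\bar J_0\times J$. By [8, Lemma 3], applied to $L_a\oplus L_b$ and $\mathcal O_X\oplus L_{a+b}$,
$$
\mathcal L_a\otimes\mathcal L_b\cong\mathcal L\otimes\mathcal L_{a+b}.\tag{1}
$$

For $\xi\in\bar J_0$, let $D_\xi\subseteq J$ be the zero scheme of $\vartheta|_{\xi\times J}$. Soucaris showed that $D_\xi\neq J$; see [8, proof of Thm. 5]. So for a finite subscheme $Z\subset\bar J_0$, the set
$$
U_Z:=J\setminus\textstyle\bigcup_{\xi\in Z}D_\xi
$$
is open and dense. A general point of $J$ is a sum of $m$ points of $U_Z$ if $m\ge1$, and every point is if $m\ge2$.

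Fix $a\in J$ and distinct points $z_1,\dots,z_4\in X^\circ$. Put $\mathcal F:=\mathcal I\otimes L_a(z_1+z_2)$ and $\mathcal F_i:=\mathcal F|_{z_i\times\bar J_0}$. Choose an effective divisor $H\subset X^\circ$ of large degree avoiding the $z_i$. The direct images $K^0$ and $K^1$ of $\mathcal F(H)$ and $\mathcal F(H)|_H$ are vector bundles on $\bar J_0$. For $i<j$, the complex
$$
K^0\to K^1\oplus\mathcal F_i\oplus\mathcal F_j
$$
computes the cohomology of $\mathcal F(-z_i-z_j)$. Its determinant $[ij]$ is therefore $\theta_{a+z_1+z_2-z_i-z_j}$. These maximal minors satisfy the Plücker relation $[12][34]-[13][24]+[14][23]=0$. Thus, where the denominator is invertible,
$$
r:=\frac{[13][24]}{[14][23]}\qquad\text{satisfies}\qquad r-1=\frac{[12][34]}{[14][23]}.\tag{2}
$$
The same construction works on $\bar J_0\times J$, with $a$ variable.

Let $Z=\operatorname{Spec}A\subset\bar J_0$ be finite. If none of the six $[ij]$ vanishes at a point of $Z$, we call $r|_Z\in A$ a *cross ratio*. For fixed $a\in U_Z$ this holds for general $z_1,\dots,z_4$, because the open conditions $a+z_1+z_2-z_i-z_j\in U_Z$ hold when all the $z_i$ coincide.

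Fix $a\in U_Z$ and put $\mathcal G:=(\mathcal I\otimes L_a)|_{X\times Z}$. This sheaf has no cohomology. So for $x\in X^\circ$ the $A$-module $H^0(\mathcal G(x))$ is free on one generator $s_x$, which can locally be chosen to vary algebraically with $x$. (It is the Szegő kernel of $\mathcal G$.) The sections $s_{z_1},s_{z_2}$ form a basis of $H^0(\mathcal G(z_1+z_2))$, and as such vanish at $z_2,z_1$, respectively. Computing the minors in this basis gives
$$
r|_Z=\frac{s_{z_1}(z_4)\,s_{z_2}(z_3)}{s_{z_1}(z_3)\,s_{z_2}(z_4)}.\tag{3}
$$
Fix a general pair $(x_1,y_1)$. For general $(x,y)$ we then have the cross ratio
$$
S(x,y):=\frac{s_{x_1}(y_1)\,s_x(y)}{s_{x_1}(y)\,s_x(y_1)}.
$$

**Lemma 2.** *As $(x,y)$ runs over any dense open subset of the domain of $S$, the $S(x,y)$ generate the $k$-algebra $A$. In particular, if $Z$ has length at least $2$, then $r|_Z\notin k$ for general $z_1,\dots,z_4$.*

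*Proof.* If they generate a proper subalgebra $A'$, then by Nakayama's lemma some fiber of $Z\to\operatorname{Spec}A'$ has length at least $2$. So it suffices to show that $Z$ has length $1$ when all these $S(x,y)$ lie in $k$.

Use $s_{x_1}$ to identify the generic stalk of $\mathcal G$ with $k(X)\otimes A$. For general $x$, the section $s_x$ becomes an element $f_x\in k(X)\otimes A$, which we rescale so that $f_x(y_1)=1$. Then $f_x(y)=S(x,y)\in k$ for almost all $y$. Hence $f_x\in k(X)$.

Let $E$ be a sum of so many distinct such points $x$ that $\mathcal G(E)$ is globally generated. Since $\mathcal G$ has no cohomology, the $f_x$ with $x\in E$ form a basis of $H^0(\mathcal G(E))$. Thus
$$
\mathcal G(E)=\Bigl(\sum_{x\in E}\mathcal O_Xf_x\Bigr)\otimes_kA
$$
is a constant family. So the embedding $Z\to\bar J_0$ factors through $\operatorname{Spec}k$. ∎

**Proposition 3.** *If $Z\subset\bar J_0$ is nonempty of length at most $n$, then $\mathcal L^{\otimes n-1}\otimes\mathcal L_a$ separates $Z$ for general $a\in J$.*

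*Proof.* For an invertible sheaf $N$, let $V(N)$ be the image of $H^0(N)$ in $H^0(N|_Z)$. For $m\ge1$, the dimension of $V(\mathcal L^{\otimes m-1}\otimes\mathcal L_a)$ is a difference of two semicontinuous functions of $a$. So it has a constant value $d_m$ for general $a$. Using the $\theta_b$ with $b\in U_Z$, we see that $1\le d_1\le d_2\le\cdots$. It suffices to show that $d_m=d_{m+1}$ implies $d_m=\dim A$.

Suppose $d_m=d_{m+1}$, and fix $b,c\in U_Z$. Put $N:=\mathcal L^{\otimes m-1}\otimes\mathcal L_a$ and $N':=N\otimes\mathcal L_b\otimes\mathcal L_c^{-1}$. Both $\theta_bV(N)$ and $\theta_cV(N')$ lie in $V(N\otimes\mathcal L_b)$. By (1), for general $a$ all three spaces have the same dimension. Hence
$$
(\theta_b/\theta_c)\,V(N)=V(N').
$$
A cross ratio has the form $\theta_b\theta_{b'}/\theta_c\theta_{c'}$, taken with respect to an isomorphism $\mathcal L_b\otimes\mathcal L_{b'}\cong\mathcal L_c\otimes\mathcal L_{c'}$ on all of $\bar J_0$. Applying the last equality twice, we see that it preserves $V(N)$ for general $a$.

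By Lemma 2, finitely many cross ratios generate $A$. So $V(N)$ is an $A$-submodule for general $a$. It contains a generator of $N|_Z$, namely $\theta_{a_1}\cdots\theta_{a_m}$ with $a_i\in U_Z$ and $\sum a_i=a$. Hence $d_m=\dim A$. ∎

## 3 The Theta divisors

In this section we assume that $\gamma\ge1$.

**Proposition 4.** *For every $\xi\in\bar J_0$, the scheme $D_\xi$ is an integral divisor of $J$. If $\gamma\ge2$, there is an invertible sheaf $P$ of degree $-1$ such that $[P(x)]\in D_\xi$ for all $x\in X^\circ$.*

*Proof.* This is classical for smooth $X$, so assume $X$ singular. Write $\xi=[I]$. Let $\tilde I$ be $\nu^*I$ modulo torsion, and put $e:=\deg\tilde I$. The colength of $I$ in $\nu_*\tilde I$ is $e+1-\gamma$. In particular $e\ge\gamma-1$.

Let $R$ be the semilocal ring of $X$ at its singular points, $\tilde R$ its normalization and $\mathfrak c$ the conductor. Let $M\subseteq\tilde M=\tilde RM$ be the modules defined by $I$ and $\tilde I$.

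We have $a\in D_\xi$ if and only if $L_a^{-1}$ embeds in $I$. An invertible subsheaf $N\subseteq I$ is given by an effective divisor $E$ on $X^\circ$ and a nonzero $s\in M$: it equals $I(-E)$ on $X^\circ$ and $Rs$ over $R$. Define the effective divisor $B$ on $\operatorname{Spec}\tilde R$ by $\tilde Rs=\tilde M(-B)$. Then $\deg N=0$ means $\deg E=e-\deg B$, so only finitely many $B$ occur.

Fix $B$. Put $M_B:=M\cap\tilde M(-B)$ and $C_B:=\mathfrak c\tilde M(-B)\subseteq M_B$. As $Rs\supseteq\mathfrak cs=C_B$, only the class of $s$ modulo $C_B$ matters. The classes of the $s$ with divisor $B$ form an open subset $T_B$ of the vector space $M_B/C_B$. The morphism
$$
T_B\times\operatorname{Symm}^{e-\deg B}(X^\circ)\to J,\qquad(s,E)\mapsto[N^{-1}],
$$
is constant on the orbits of the free action of $(R/\mathfrak c)^*$ on $T_B$. Moreover, $\dim\tilde R/R=g-\gamma$ and
$$
\dim M_B/C_B=\deg B+\dim\tilde R/\mathfrak c-(e+1-\gamma)-\dim M/M_B.
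$$
So the image has dimension at most
$$
\dim M_B/C_B-\dim R/\mathfrak c+e-\deg B=g-1-\dim M/M_B.
$$
If $B\ne0$, then $M_B\ne M$, because $M$ generates $\tilde M$. Since $D_\xi$ has pure dimension $g-1$, it is set-theoretically the closure of the image for $B=0$. That image is irreducible, and it is nonempty because $e\geq0$ and $k$ is infinite. If $\gamma\ge2$, then $e\ge1$, and moving one point of $E$ gives the sheaf $P$.

It remains to find one smooth point of $D_\xi$. We use a test curve, much as in [5]. Suppose $F:=I\otimes L_a$ has $h^0(F)=h^1(F)=h>0$. For general $x$, duality gives $h^1(F(x))=h-1$, so $H^0(F(x))=H^0(F)$. Then $h^0(F(x-y))=h-1$ for general $y$. We may therefore choose $a$ with $h=1$.

Now, for general $x$, the sheaf $F(x)$ has no $H^1$ and a single section up to scalars, with a simple zero at $x$. The zero scheme of this section on $X^\circ$ is the pullback of $D_\xi$ under $y\mapsto a+x-y$. Hence $D_\xi$ is smooth at $a$. ∎

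**Proposition 5.** *Let $Z\subset\bar J_0$ have length $2$, and let $\xi\in Z$. Then $\theta_a|_Z\ne0$ for general $a\in D_\xi$.*

*Proof.* The condition is open, so suppose $\theta_a|_Z=0$ for all $a\in D_\xi$. Write $\mathcal O_Z=k\oplus k\epsilon$, where $\epsilon$ generates the ideal of $\xi$.

We claim that the zero scheme of $\vartheta|_{Z\times J}$ is $Z\times D_\xi$. If $Z=\{\xi,\eta\}$, then $D_\xi\subseteq D_\eta$, and equality follows from Proposition 4. If $\epsilon^2=0$, write locally $\vartheta=\tau+\epsilon\tau'$. Then $\tau'$ vanishes on the reduced divisor $\tau=0$, so $\vartheta$ is $\tau$ times a unit. This proves the claim.

Choose general $z_1,\dots,z_4$, and consider (2) on $Z\times J$. Let $r_\xi\in k(J)$ be the restriction of $r$ to $\xi\times J$. Each $[ij]$ is a translate of $\vartheta$. So by the claim there are $u,v\in H^0(J,\mathcal O_J)$ with
$$
r=r_\xi(1+\epsilon u),\qquad r-1=(r_\xi-1)(1+\epsilon v).
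$$
Thus $r_\xi u=(r_\xi-1)v$. By Lemma 2, $u\ne0$. It follows that $v\ne0$, that $v\ne u$, and that $r_\xi=v/(v-u)$.

By the affinization theorem [6, III.3.8], $\operatorname{Spec}H^0(J,\mathcal O_J)$ is an affine algebraic group and a quotient of $J$. The Jacobian of $\tilde X$ is a quotient of $J$, but not of an affine group, since $\gamma\geq1$. Hence there is $b\in J$, with $\nu^*L_b$ nontrivial, such that translation by $b$ fixes all regular functions on $J$. It then fixes $r_\xi$.

Write $\xi=[I]$ and put $\xi':=[I\otimes L_b]$. Pulling back to $\tilde X$ shows that $\xi'\neq\xi$. Yet $r_{\xi'}(a)=r_\xi(a+b)=r_\xi(a)$. As $b$ does not depend on the $z_i$, this contradicts Lemma 2 for $\{\xi,\xi'\}$. ∎

**Lemma 6.** *Assume $\gamma\ge2$. For $i=1,\dots,n$, let $\xi_i\in\bar J_0$, and let $U_i$ be a dense open subset of $D_i:=D_{\xi_i}$.*

*(i) If $n\ge2$, then $U_1+\dots+U_n$ contains a dense open subset of $J$.*

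*(ii) If $n\ge4$, or if $n=3$ and $\gamma\ge3$, then $0\in U_1+\dots+U_n$.*

*Proof.* Write $\xi_i=[I_i]$. By Proposition 5, $D_\xi$ determines $\xi$. So $D_i+b=D_i$ implies $I_i\otimes L_b\cong I_i$, and hence that $\nu^*L_b$ is trivial. The stabilizer of $D_i$ thus has dimension at most $g-\gamma$.

If the closure of $U_1+U_2$ were not $J$, it would equal $D_1+b$ for every $b\in D_2$. Then $D_2$ would lie in a coset of the stabilizer of $D_1$, giving $g-1\le g-\gamma$. This proves (i). For $n\ge4$, assertion (ii) follows, since $U_1+U_2$ must meet $-(U_3+\dots+U_n)$.

Let $n=3$ and $\gamma\ge3$. Let $\Gamma\subseteq D_1\times D_2\times D_3$ be the set of triples with sum $0$. We first show that $\Gamma\neq\emptyset$. Take $P_1,P_2$ for $D_1,D_2$ as in Proposition 4. The sheaf $F:=I_3\otimes P_1^{-1}\otimes P_2^{-1}$ has Euler characteristic $2$, and so has a pencil of sections. The induced map $\tilde X\to\mathbf P^1$ has degree at least $2$, and its general fiber lies in $X^\circ$. Hence $h^0(F(-x-y))>0$ for some $x,y\in X^\circ$. Then $[P_1(x)]$ and $[P_2(y)]$ are the first two coordinates of a point of $\Gamma$.

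It follows that $\dim\Gamma\ge3(g-1)-g=2g-3$. The fiber of $\Gamma$ over $b\in D_3$ is $D_1\cap(-b-D_2)$. It has dimension at most $g-2$ unless $D_1=-b-D_2$. The latter confines $b$ to a coset of the stabilizer of $D_1$, of dimension at most $g-3$. So the part of $\Gamma$ over $D_3\setminus U_3$ has dimension at most $2g-4$. The same holds for the other two projections. Hence $\Gamma$ meets $U_1\times U_2\times U_3$. ∎

## 4 Higher order very ampleness

We again allow $\gamma=0$.

**Lemma 7.** *Let $\mathfrak a=m_{\xi_1}\cdots m_{\xi_j}$, where $j\ge0$. Then $\mathfrak a\otimes\mathcal L^{\otimes n}$ is globally generated in each of the following cases:*

*(i) $n\ge\max(2j+1,2)$;*

*(ii) $\gamma\ge1$ and $n\ge j+2$;*

*(iii) $\gamma\ge2$, $j\ge2$ and $n\ge j+1$.*

*Proof.* The case $j=0$ is [8, Thm. 5], so let $j\geq1$. Fix a point $\eta$ and a nonzero linear form $\lambda$ on $\mathfrak a/m_\eta\mathfrak a$. Trivialize all invertible sheaves at $\eta$. We need a global section of $\mathfrak a\otimes\mathcal L^{\otimes n}$ on which $\lambda$ is nonzero.

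Choose $q_i\in m_{\xi_i}/m_\eta m_{\xi_i}$ with $\lambda(q_1\cdots q_j)\ne0$. With the other factors fixed, $\lambda$ is a nonzero linear form in $q_i$. Its kernel defines a subscheme $Z_i\ni\xi_i$ of length $2$. We may replace $q_i$ by any section of an invertible sheaf that vanishes at $\xi_i$ but not on $Z_i$, and $\lambda$ stays nonzero on the product. We do so for $i=1,\dots,j$ in turn.

In case (i), Proposition 3 supplies such a section $\sigma_i$ of $\mathcal L\otimes\mathcal L_{a_i}$ for general $a_i$. Since $a_j$ is general, $-\sum a_i$ is a sum of $n-2j$ points $b_l\in U_\eta$. By (1), $\prod\sigma_i\prod\theta_{b_l}$ is the required section.

In cases (ii) and (iii) we use Proposition 5 instead. It shows that the open subset
$$
W\subseteq D_{\xi_1}\times\dots\times D_{\xi_j}\quad\text{where}\quad\lambda(\theta_{a_1}\cdots\theta_{a_j})\ne0
$$
is nonempty. It is dense by Proposition 4. It suffices to find $(a_i)\in W$ such that $-\sum a_i$ is a sum of $n-j$ points of $U_\eta$. In case (ii) any point of $W$ will do. In case (iii) a general one will, by Lemma 6(i). ∎

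**Theorem 8.** *Let $n,p\ge1$.*

*(i) If $\gamma=0$, then $\mathcal L^{\otimes n}$ is $p$-jet ample if and only if $n\ge2p+1$.*

*(ii) If $\gamma=1$, then $\mathcal L^{\otimes n}$ is $p$-jet ample if and only if $n\ge p+2$.*

*(iii) If $\gamma\ge2$, then $\mathcal L^{\otimes n}$ is $p$-jet ample for $n\ge\max(p+1,3)$.*

*Proof.* Given $\xi_1,\dots,\xi_{p+1}$, put $\mathfrak a_j:=m_{\xi_1}\cdots m_{\xi_j}$. Under the stated bounds, Lemma 7 shows that $\mathfrak a_j\otimes\mathcal L^{\otimes n}$ is globally generated for $0\le j\le p$. So its sections surject onto its fiber $(\mathfrak a_j/\mathfrak a_{j+1})\otimes\mathcal L^{\otimes n}$ at $\xi_{j+1}$. Hence $\mathcal L^{\otimes n}$ separates the subscheme with ideal $\mathfrak a_{p+1}$.

For the converses, let $Y:=\tilde X$ if $\gamma=1$, and $Y:=X_B$ with $\deg B=2$ if $\gamma=0$. Then $Y$ has arithmetic genus $1$, so $\bar J_0(Y)\cong Y$ with a Theta line bundle of degree $1$ [8, Example 10]. By Lemma 1 we have $Y\subseteq\bar J_0$ and $h^0(\mathcal L^{\otimes n}|_Y)=n$. The zero scheme of a nonzero section of $\mathcal L^{\otimes n}|_Y$ has length $n$, and imposes only $n-1$ conditions. Thus
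$$
\text{if }\gamma\le1\text{ and }\mathcal L^{\otimes n}\text{ is }p\text{-very ample, then }p\le n-2.\tag{4}
$$
This holds for $p=0$ too, and it finishes (ii). If $\gamma=0$, then $Y$ has a node or cusp $y$, and $\mathcal O_Y/m_y^{p+1}$ has length $2p+1$. So $p$-jet ampleness requires $n\ge2p+1$. ∎

**Theorem 9.** *Let $n\ge1$ and $p\ge0$. The sheaf $\mathcal L^{\otimes n}$ is $p$-very ample if*
$$
p\le\min\bigl(n,\ \max(\gamma,1)(n-2)\bigr).
$$
*If $X$ is singular, this condition is also necessary.*

*Proof.* Sufficiency is Steps 1 and 2. Necessity is Steps 3 and 4.

*Step 1: For every $X$ and $n\ge2$, the sheaf $\mathcal L^{\otimes n}$ is $(n-2)$-very ample.*

Let $Z$ have length at most $n-1$. For general $a$, the sheaf $\mathcal L^{\otimes n-2}\otimes\mathcal L_a$ separates $Z$ by Proposition 3, and $-a\in U_Z$. Multiply its sections by $\theta_{-a}$.

This proves sufficiency if $\gamma\le1$ or $n=2$. If $\gamma=2$ and $n=3$, the bound is $p\le2$, and Theorem 8 applies. In the remaining cases with $n\ge3$ the bound is $p\le n$.

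*Step 2: If $\gamma\ge2$ and $n\ge4$, or if $\gamma\ge3$ and $n=3$, then $\mathcal L^{\otimes n}$ is $n$-very ample.*

By Theorem 8, $\mathcal L^{\otimes n}$ is $(n-1)$-jet ample. So we need only consider $Z$ of length $n+1$. In a local Artinian ring of length $l$, the maximal ideal $m$ satisfies $m^l=0$, and even $m^{l-1}=0$ if $m$ is not principal. So if some maximal ideal of $\mathcal O_Z$ is not principal, the ideal of $Z$ contains a product of $n$ maximal ideals, and $Z$ is separated.

Assume then that all local rings of $Z$ have the form $k[t]/(t^l)$. Choose $Z'\subset Z$ of length $n$, with associated cycle $\xi_1+\dots+\xi_n$. As $Z'$ is separated, it suffices to find a section vanishing on $Z'$ but not on $Z$.

The scheme $Z$ has only finitely many subschemes of length $2$. By Proposition 5, there is a dense open $U_i\subseteq D_{\xi_i}$ such that, for $a\in U_i$, the zero scheme of $\theta_a|_Z$ is the reduced point $\xi_i$. Lemma 6(ii) gives $a_i\in U_i$ with $\sum a_i=0$. Then $\theta_{a_1}\cdots\theta_{a_n}$ is a section of $\mathcal L^{\otimes n}$ whose zero scheme on $Z$ is exactly $Z'$.

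*Step 3: If $\mathcal L^{\otimes n}$ is $p$-very ample, then $p\le\max(\gamma,1)(n-2)$.*

By (4) we may assume $\gamma\ge2$. By Lemma 1 we may restrict to $\bar J_0(\tilde X)$. There the Theta line bundle is not globally generated, so $n\ge2$.

Choose an effective divisor $E$ on $\tilde X$ of degree $\gamma(n-2)+2$. Since the Jacobian of $\tilde X$ is divisible, there is an invertible sheaf $M$ of degree $\gamma$ with $M^{\otimes n}\cong\omega_{\tilde X}(E)$. Embed $\tilde X$ in $\bar J_0(\tilde X)$ by $y\mapsto[M(-y)]$. The sequences $0\to M(-y)\to M\to M|_y\to0$ show that $\mathcal L$ restricts to $M$. But $\omega_{\tilde X}(E)$ does not separate $E$, because $h^1(\omega_{\tilde X})=1$ and $h^1(\omega_{\tilde X}(E))=0$. Hence $p+1<\deg E$.

*Step 4: If $X$ is singular and $\mathcal L^{\otimes n}$ is $p$-very ample, then $p\le n$.*

Take $B$ of degree $2$ in a fiber of $\nu$, and an invertible sheaf $M$ on $\tilde X$ with $\chi(M)=1$. Each one-dimensional quotient of the vector space $M|_B$ is an $\mathcal O_X$-module quotient of $\nu_*M$. Taking kernels gives a morphism
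$$
\phi_M\colon\mathbf P^1\to\bar J_0.
$$
By additivity of the determinant of cohomology, $\phi_M^*\mathcal L\cong\mathcal O(1)$. So the image is a curve, and $\mathcal L^{\otimes n}$ cannot separate $n+2$ of its points. ∎

*Remark 10.* For singular $X$, the global Seshadri constant of $\mathcal L$ is $1/2$ if $\gamma=0$ and $1$ otherwise. This constant is the infimum of $\deg(\mathcal L|_C)/\operatorname{mult}_\xi C$ over all integral curves $C\subseteq\bar J_0$ and all $\xi\in C$. It is at least $j/n$ whenever all the $m_\xi^j\otimes\mathcal L^{\otimes n}$ are globally generated. So Lemma 7 gives the lower bounds as $j\to\infty$. The curves $Y$ and $\phi_M(\mathbf P^1)$ above attain them.

*Example 11.* The bound in Theorem 8(iii) is optimal for each $\gamma$ and $p$. By Step 3, $n\geq3$ is always necessary. We give a curve for which $n\ge p+1$ is necessary as well.

Take a hyperelliptic curve $\tilde X$ of genus $\gamma$ with two distinct ramification points $x,y$, so that $2x\sim2y$. Let $X$ be obtained by gluing $x$ to $y$. Choose $M$ as in Step 4, and put $M':=M(x-y)$. In a suitable coordinate $c$, the point $\phi_M(c)$ represents the sheaf of sections $s$ of $M$ with $s(x)=c\,s(y)$, and likewise for $M'$. The two lines meet at the distinct points
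$$
\xi:=[\nu_*M(-x)]=\phi_M(0)=\phi_{M'}(\infty),\qquad\eta:=[\nu_*M(-y)]=\phi_M(\infty)=\phi_{M'}(0).
$$

By Proposition 5, some $\theta_a$ vanishes at $\xi$ but not at $\eta$. It pulls back to a nonzero linear form on each line, so their tangent vectors $v,v'$ at $\xi$ are nonzero. The subgroup $\mathbf G_m\subset J$ fixes $\xi$ and rescales $c$ on both lines in the same way. It therefore acts on $v$ and $v'$ with opposite nonzero weights, so they are independent. Choose a germ $u\in m_\xi$ with $du(v)=0$ and $du(v')\neq0$.

Suppose a section of $\mathcal L^{\otimes n}$ has $n$-jet $u^n$ at $\xi$. On the first line it vanishes to order at least $n+1$, hence identically, and so it vanishes at $\eta$. On the second line it then has a zero of order exactly $n$ at $\xi$ and another zero at $\eta$. This is impossible for a section of $\mathcal O(n)$. Thus $\mathcal L^{\otimes n}$ is never $n$-jet ample.

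## 5 The Kummer scheme

Assume $\operatorname{char}k\ne2$, and let $\omega$ be the dualizing sheaf of $X$. The higher sheaves $\mathcal Ext^i(I,\omega)$ vanish for torsion-free $I$, so $I\mapsto\mathcal Hom(I,\omega)$ commutes with base change and defines an involution $\iota$ of $\bar J_0$. By relative duality, $\iota^*\mathcal L_a\cong\mathcal L_{-a}$. Let $\pi\colon\bar J_0\to\mathrm{Km}:=\bar J_0/\iota$ be the quotient.

The multiplicative map $f\mapsto f\cdot\iota^*f$ defines a norm $\operatorname{Nm}$ from invertible sheaves and their sections on $\bar J_0$ to those on $\mathrm{Km}$. Put $\mathcal N:=\operatorname{Nm}\mathcal L$, so that $\pi^*\mathcal N\cong\mathcal L^{\otimes2}$. Any $a\in J$ can be written as $2b$, and then $\mathcal L_a\otimes\iota^*\mathcal L_b\cong\mathcal L\otimes\mathcal L_b$ by (1). Taking norms gives $\operatorname{Nm}\mathcal L_a\cong\mathcal N$. So the $\operatorname{Nm}\theta_a$ are sections of $\mathcal N$. They generate it, since $U_{\{\xi,\iota\xi\}}\neq\emptyset$ for every $\xi$.

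**Theorem 12.** *If $\gamma\ge1$, then $\mathcal N$ is very ample.*

*Proof.* Let $\xi\in\bar J_0$. We apply Proposition 5, with $a\in D_\xi$ general. If $\pi(\eta)\ne\pi(\xi)$, then $\operatorname{Nm}\theta_a$ vanishes at $\pi(\xi)$ but not at $\pi(\eta)$. If $\iota\xi\ne\xi$, then $\pi$ is étale at $\xi$ and $\theta_a(\iota\xi)\neq0$, so $\operatorname{Nm}\theta_a$ has nonzero derivative along a given nonzero tangent vector at $\pi(\xi)$.

It remains to treat tangent vectors when $\iota\xi=\xi$. Suppose $\mathcal N$ does not separate $W=\operatorname{Spec}k[\epsilon]\subset\mathrm{Km}$, supported at $\pi(\xi)$. Put $Z:=\pi^{-1}(W)=\operatorname{Spec}A$. Then $A$ is local, and its decomposition into even and odd parts is $A=k[\epsilon]\oplus A^-$. Write $f=f^++f^-$ accordingly.

The image of $H^0(\mathcal N)$ in $\mathcal N|_W$ is spanned by one generator. So ratios of sections of $\mathcal N$, and global functions on $\mathrm{Km}$, are constant on $W$. By (2), for every cross ratio $r\in A$ both $\operatorname{Nm}r$ and $\operatorname{Nm}(r-1)$ lie in $k$. Now
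$$
\operatorname{Nm}r=(r^+)^2-(r^-)^2,\qquad\operatorname{Nm}(r-1)=\operatorname{Nm}r-2r^++1,
$$
and $r^-$ is nilpotent. Hence
$$
r^+\in k\qquad\text{and}\qquad(r^-)^2=0.\tag{5}
$$
We will show that $A^-\cdot A^-=0$. Then $k\oplus A^-$ is a proper subalgebra containing all cross ratios, contrary to Lemma 2.

Put $\Omega:=A^-/\epsilon A^-$. The rule $uv=q(u,v)\epsilon$ defines a symmetric bilinear form $q$ on $\Omega$, and we must show that $q=0$. The map $d\colon A\to\Omega$, $f\mapsto f^-$, is a surjective derivation at $\xi$. By (5), $dr$ is isotropic for every cross ratio $r$.

Fix $a\in U_Z$ and a general pair $(x_1,y_1)$, and let $S$ be as in Section 2. Let $x_2,x_3,y_2,y_3$ be general. For $i,j\in\{2,3\}$, put $S_{ij}:=S(x_i,y_j)$ and $w_{ij}:=dS_{ij}/S_{ij}(\xi)$. By (3), all of
$$
S_{ij},\qquad S_{i2}/S_{i3},\qquad S_{2j}/S_{3j},\qquad S_{22}S_{33}/(S_{23}S_{32})
$$
are cross ratios. Hence $q(w_{ij},w_{lm})=0$ if $i=l$ or $j=m$, and $q(w_{22},w_{33})=-q(w_{23},w_{32})$.

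Next replace $a$ by $a+x_1-y_1$. The module $H^0(\mathcal G(x_1-y_1+x))$ is generated by $(S(x,\cdot)-1)s_{x_1}$, a combination of $s_x$ and $s_{x_1}$ that vanishes at $y_1$. So
$$
\frac{(S_{22}-1)(S_{33}-1)}{(S_{23}-1)(S_{32}-1)}
$$
is also a cross ratio. Put $c_{ij}:=S_{ij}(\xi)/(S_{ij}(\xi)-1)$. Then $c_{22}w_{22}+c_{33}w_{33}-c_{23}w_{23}-c_{32}w_{32}$ is isotropic, that is,
$$
(c_{22}c_{33}-c_{23}c_{32})\,q(w_{22},w_{33})=0.
$$

Suppose the first factor vanishes identically in $x_2,x_3,y_2,y_3$. Then, at the point $\xi$, we have $1-1/S(x,y)=u(x)v(y)$ for some rational functions $u,v$ on $\tilde X$. So the zeros of $S(x,\cdot)$ are bounded by the polar divisor $(v)_\infty$. Let $\tilde G$ be the pullback of $\mathcal G|_{X\times\xi}$ to $\tilde X$ modulo torsion, and let $E_x\in|\tilde G(x)|$ be the divisor of $s_x$. It does not contain $x$, since $\mathcal G|_{X\times\xi}$ has no sections. The divisor of $S(x,\cdot)$ is $E_x-x-E_{x_1}+x_1$. Hence $E_x\le E_{x_1}+(v)_\infty$ for general $x$, which leaves finitely many possibilities for $E_x$. But the $E_x$ are pairwise distinct, because $\gamma\ge1$.

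Therefore $q(dS(x_2,y_2),dS(x_3,y_3))=0$ for general $x_2,x_3,y_2,y_3$. By Lemma 2, the $dS(x,y)$ span $\Omega$ as $(x,y)$ runs over any dense open set. Applying this to each argument in turn gives $q=0$. ∎

*Example 13.* Theorem 12 fails for every rational curve having a point with four branches, such as a plane quintic with an ordinary quadruple point. Let $b_1,\dots,b_4\in\tilde X=\mathbf P^1$ be distinct points over one point of $X$, and put $B:=\sum b_i$. The point $o:=[\nu_*\mathcal O(-1)]$ is fixed by $\iota$.

For $i\neq j$, let $v_{ij}$ be the tangent vector at $c=0$ of the family $\{f\in\nu_*\mathcal O: f(b_j)=cf(b_i)\}$. Then $v_{ij}$ and $v_{ji}$ are tangent to the two branches at $o$ of the nodal curve $\bar J_0(X_{b_i+b_j})$. The involution $\iota$ exchanges these branches, so the plane spanned by $v_{ij}$ and $v_{ji}$ contains a nonzero odd vector $u_{ij}$. The torus $\mathbf G_m^4$ acts on $\bar J_0(X_B)$ by changing the gluing, and acts on the twelve $v_{ij}$ by distinct characters. Hence the six $u_{ij}$ with $i<j$ are independent.

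Let $V$ be the space of sections $\sigma$ of $\mathcal N$ such that $\pi^*\sigma$ vanishes to order at least $2$ at $o$. Let $q_\sigma$ be the bilinear form given by the quadratic term of $\pi^*\sigma$. Suppose $\mathcal N$ is very ample. Then for any odd germs $f,f'$ at $o$, there is $\sigma\in V$ with $\sigma\equiv ff'$ modulo $m_{\pi(o)}^2$. Differentials of even germs vanish on odd vectors. So the three linear forms
$$
q_\sigma(u_{12},u_{34}),\qquad q_\sigma(u_{13},u_{24}),\qquad q_\sigma(u_{14},u_{23})\tag{6}
$$
on $V$ are independent.

Let $G$ be the Grassmannian of planes in $\mathcal O(1)|_B\cong k^4$. Taking preimages in $\nu_*\mathcal O(1)$ gives a morphism $\phi\colon G\to\bar J_0$ with $\phi^*\mathcal L\cong\mathcal O_G(1)$. It sends the six coordinate planes to $o$. If $\{i,j,l,m\}=\{1,2,3,4\}$, then the image of $d\phi$ at the plane $\langle e_i,e_l\rangle$ contains $v_{ij}$ and $v_{lm}$. Hence the forms (6) vanish whenever $\phi^*\pi^*\sigma=0$.

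But for $\sigma\in V$, the quadric $\phi^*\pi^*\sigma$ vanishes to order at least $2$ at all six coordinate planes. So in Plücker coordinates it is a combination of $p_{12}p_{34}$, $p_{13}p_{24}$ and $p_{14}p_{23}$. These span a space of dimension only $2$, a contradiction.

*Question 14.* Two points remain open. For singular $X$ with $\gamma\ge2$ and for $p\ge3$, Theorems 8 and 9 show that the least $n$ for which $\mathcal L^{\otimes n}$ is $p$-jet ample is $p$ or $p+1$. For which curves is it $p$? And for which rational curves is $\mathcal N$ very ample?
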